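\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Total $Q$-curvature with arbitrary ends]{The total $Q$-curvature of locally conformally flat manifolds with arbitrary ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a complete locally conformally flat manifold with Ricci curvature in $L^{n/2}$. We make no assumption on its topology or its ends, and we allow collapsing. We prove that $M$ has finitely many asymptotically locally Euclidean ends, with groups $G_j$ say. If $n\ge4$ is even, its normalized total $Q$-curvature, whenever defined, equals an integer minus $\sum 1/|G_j|$. The integer is $\chi(M)$ when $M$ has finite topological type. In dimension four it is enough that the scalar curvature be in $L^2$ and the negative part of $Q$ in $L^1$.
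\end{abstract}
\maketitle

\section{Introduction}

In even dimensional conformal geometry, Branson's $Q$-curvature \cite{Bra} plays the part of the Gaussian curvature. On a four-manifold with scalar curvature $R$ and traceless Ricci tensor $E$ it is
\begin{equation}\label{Q4}
Q_g=\frac1{12}\Big(-\Delta R+\frac14R^2-3|E|^2\Big).
\end{equation}
For every even $n$ we normalize it so that $g=e^{2w}h$ satisfies
\begin{equation}\label{law}
2Q_ge^{nw}=2Q_h+P_hw .
\end{equation}
Here $P_h$ is the critical GJMS operator, which is the Paneitz operator if $n=4$ and is $(-\Delta)^{n/2}$ if $h$ is flat. A closed locally conformally flat manifold satisfies
$$\int_MQ_g\,dv_g=c_n\chi(M),\qquad c_n=2^{n-2}\big(\tfrac{n-2}2\big)!\,\pi^{n/2}.$$

On a complete open surface the Gauss--Bonnet formula has a defect, which was studied by Cohn-Vossen \cite{CV}, Huber \cite{Hub} and Finn \cite{Fin}. The defect can be any nonnegative number. It is quantized, however, for immersed surfaces with square integrable second fundamental form, by the work of Chern--Osserman \cite{CO} and White \cite{Whi}. Chang, Qing and Yang \cite{CQY} found the corresponding defect for the $Q$-curvature, and Lu and Wang \cite{LuW} proved the following analogue of White's theorem. Suppose that $M^n$ is complete and locally conformally flat, with $Q_g\in L^1$. Suppose that it has finitely many ends, each conformal to the exterior of a Euclidean ball and carrying a normal metric. If $M$ is immersed in $\R^{n+1}$ with second fundamental form in $L^n$, then $\int_MQ_g\,dv_g\in2c_n\Z$.

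Later work replaced the immersion and the normality by the condition $R\in L^{n/2}$. If $M$ is conformal to a closed locally conformally flat manifold with $k$ points removed and $Q_g\in L^1$, then $\int_MQ_g\,dv_g=c_n(\chi(M)-k)$. This is due to Li and Wang \cite{LiW} for $n=4$ and to Wang and Zhou \cite{WZ} for even $n$. Tang \cite{Tan} showed that on such punctured manifolds the whole curvature tensor is in $L^{n/2}$, and proved the corresponding formula for the Pfaffian. The results of \cite{LiW,Tan} do not require conformal flatness. All of them start from a compactification by finitely many points. Such a compactification was obtained by Carron--Herzlich \cite{CH} and Chen--Li \cite{CL} when $\Ric\in L^{n/2}$ and $M$ is already known to be a conformal domain in a closed manifold. Zhou \cite{Zho} recently obtained a smooth one for submanifolds with second fundamental form in $L^n$.

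The purpose of this paper is to remove every assumption on the ends. A compactification then need not exist, as flat manifolds and hyperbolic cusps show. The developing map need not be injective, and there may be no Sobolev inequality. Nevertheless the total $Q$-curvature can be computed. Throughout, $M$ is connected, noncompact and without boundary, and it need not be orientable. It has \emph{finite topological type} if it is the interior of a compact manifold with boundary. We write $Q^\pm=\max\{\pm Q,0\}$.

\begin{theorem}\label{four}
Let $(M^4,g)$ be a complete locally conformally flat manifold with
$$\int_M\big(R^2+Q_g^-\big)\,dv_g<\infty .$$
Then $\Ric\in L^2$, $Q_g\in L^1$, and $M$ has finitely many ALE ends. If $G_1,\dots,G_k$ are their groups, then
$$\frac1{4\pi^2}\int_MQ_g\,dv_g=\chi_*-\sum_{j=1}^k\frac1{|G_j|}$$
for an integer $\chi_*$. If $M$ has finite topological type, then $\chi_*=\chi(M)$.
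\end{theorem}

\begin{definition}\label{ALE}
An end of $(M^n,g)$ is \emph{ALE} (asymptotically locally Euclidean) \emph{with group $G$} if it has a closed neighborhood isometric to
$$\big(\{z\in\R^n:|z|\ge1\}/G,\ e^{2u}|dz|^2\big),\qquad \int_{|z|>1}|\nabla u|^n\,dz<\infty,$$
where $G\subset O(n)$ is a finite group acting freely on the unit sphere.
\end{definition}

Besides its $k\ge0$ ALE ends, $M$ may have other ends. We neither assume nor prove that these are finite in number, or that $M$ has finite topological type.

In higher dimensions the hypothesis must be placed on the Ricci curvature. Let $\Pf_g$ be the Pfaffian of the curvature, normalized to integrate to $\chi$ on closed manifolds. Let $\omega_n$ be the volume of the unit ball, and fix $o\in M$.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge3$, be a complete locally conformally flat manifold with $\int_M|\Ric|^{n/2}dv_g<\infty$.
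\begin{enumerate}
\item $M$ has finitely many ALE ends. Their groups $G_1,\dots,G_k$ embed in $\pi_1(M)$, and
$$\lim_{s\to\infty}\frac{\vol B(o,s)}{\omega_ns^n}=\sum_{j=1}^k\frac1{|G_j|}.$$
\item If $n$ is even, then $\chi_*:=\int_M\Pf_g\,dv_g+\sum_j1/|G_j|$ is an integer. It equals $\chi(M)$ if $M$ has finite topological type.
\item If $n$ is even and one of $Q_g^+$, $Q_g^-$ is integrable, then so is the other, and
$$\int_MQ_g\,dv_g=c_n\Big(\chi_*-\sum_{j=1}^k\frac1{|G_j|}\Big).$$
\end{enumerate}
\end{theorem}

Thus the total $Q$-curvature lies in $c_n\mathbb Q$, and it lies in $c_n\Z$ if $\pi_1(M)$ is torsion free. For immersed manifolds we obtain the theorem of \cite{LuW} in any codimension, with no condition on the ends. (Orientability is implicit in the use of the Gauss map in \cite{LuW}.)

\begin{corollary}\label{imm}
Let $(M^n,g)$, $n\ge4$ even, be complete, locally conformally flat, and isometrically immersed in $\R^N$ with second fundamental form $L\in L^n$. Then $M$ is conformal to a closed locally conformally flat manifold $\overline M$ with finitely many points removed, say $k$. If $Q_g^+$ or $Q_g^-$ is integrable, then
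$$\int_MQ_g\,dv_g=c_n\big(\chi(\overline M)-2k\big).$$
This belongs to $2c_n\Z$ if $M$ is orientable.
\end{corollary}

\begin{remark}\label{sharp}
These results are sharp in the following ways.
\begin{enumerate}
\item For each even $n\ge4$, every number in $c_n\mathbb Q$ occurs in Theorem \ref{main}(3).
\item In Theorem \ref{main}, $L^{n/2}$ cannot be replaced by weak $L^{n/2}$, or by $L^p$ with $p>n/2$.
\item The analogue of Theorem \ref{four} is false in dimension six. There, with $R\in L^3$ and $Q_g$ compactly supported, the total $Q$-curvature can be any real number.
\end{enumerate}
\end{remark}

The proof takes place on the universal cover, where the developing map gives an $\eps$-regularity lemma with no noncollapsing assumption. M\"obius geometry bounds the overlap of the resulting balls. This gives a volume estimate on $M$ that survives collapsing. We then show that a sequence which diverges without collapsing must run out an ALE end, and that the rest of $M$ can be cut along hypersurfaces that contribute nothing to the Gauss--Bonnet--Chern formula.

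Several ideas are borrowed. The use of maximal round balls goes back to Kulkarni and Pinkall \cite{KP}. The continuity argument in Section 2 is modeled on Uhlenbeck's \cite{Uhl}; related estimates on a fixed background are in \cite{ACT,CL,LiW}. Cheeger and Tian \cite{CT} combined an energy scale with chopping for Einstein four-manifolds. The commutator argument in Section 3 is that of Zassenhaus, and the use of $L^2$-Betti numbers in Section 5 follows Cheeger and Gromov \cite{CG1}. On the ALE ends we cut off in conformal coordinates, as in \cite{LuW}.

\section{On conformal charts of small energy}\label{charts}

In this section $(M^n,g)$ is any complete locally conformally flat manifold with $n\ge3$. Constants $c,C>0$ depend only on $n$ and on indicated parameters, and $a\approx b$ means $cb\le a\le Cb$. Constants $C'$ may also depend on $M$.

Let $\pi:X\to M$ be the universal cover, $\Gamma$ its deck group, and $\dev:X\to\Sp^n$ the developing map. Let $A$ be the Schouten tensor. Fix a positive continuous function $f$ on $M$ with integral one, and put
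$$d\nu=(|A|^{n/2}+f)\,dv_g .$$
We use the same symbols for objects on $M$ and for their lifts to $X$. Distances and balls for $g$ are written $d$ and $B(x,t)$.

A \emph{chart} is a conformal immersion $\ph$ of a connected open subset of $\R^n$ into $X$. By Liouville's theorem $\dev\circ\ph$ is the restriction of a M\"obius map $F$. Hence \emph{every chart is injective}. Moreover, two charts that lift the same $F$ and agree at one point agree on the corresponding component of their common domain.

Write $\ph^*g=e^{2u}|dz|^2$. For a subset $S$ of the domain put
$$D(S)=\|\nabla u\|_{L^n(S)},\qquad \nu(S)=\nu(\ph(S)).$$
The \emph{size} of a Euclidean ball $B$ of radius $t$ is $s(B)=te^{u_B}$, where $u_B$ is the mean of $u$ over $B$. These quantities are unchanged when the chart is reparametrized by a similarity. The identity $\ph^*A=-\nabla^2u+du\otimes du-\frac12|\nabla u|^2|dz|^2$ gives
\begin{equation}\label{hess}
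\|\nabla^2u\|_{L^{n/2}(S)}\le\nu(S)^{2/n}+CD(S)^2 .
\end{equation}
We write $\B$ for the unit ball and $\lambda B$ for a concentric dilate of $B$.

\begin{lemma}\label{near}
For each $\theta\in(0,1)$ there is $\delta(\theta)>0$ with the following property. If $\ph$ is a chart on $\B$ with $D(\B)\le\delta(\theta)$ and $s=s(\B)$, then:
\begin{enumerate}
\item[(a)] $\|e^u/s-1\|_{L^{2n}(\B)}\le\theta$;
\item[(b)] $d(\ph(a),\ph(b))\le s\min\{C|a-b|^{1/2},\,|a-b|+\theta\}$;
\item[(c)] every path in $\B$ from $a$ to $b$ has $g$-length at least $s(|a-b|-\theta)$;
\item[(d)] every ball $B\subset\B$ of radius $t$ has $(1-\theta)t^{1+\theta}\le s(B)/s\le(1+\theta)t^{1-\theta}$;
\item[(e)] $\ph$ extends to a chart on $\lambda\B$ for some $\lambda>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta'$ be much smaller than $\theta$. If $D(\B)$ is small, Trudinger's inequality gives (a) with $\theta'$ in place of $\theta$. Poincar\'e's inequality gives $|u_B-u_\B|\le CD(\B)(1+|\log t|)$, and hence (d).

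The gradient of $z\mapsto d(\ph(a),\ph(z))$ is at most $e^u$, so Morrey's inequality gives the first bound in (b). Next, average over $z\in\B$ the $g$-length of the segment from $(1-t)a+tz$ to $(1-t)b+tz$. By (a) the average is at most $s|a-b|(1+Ct^{-1/2}\theta')$. The endpoints are within distance $Cst^{1/2}$ of $\ph(a)$ and $\ph(b)$. Taking $t=\theta'$ proves the second bound.

Suppose $|u(z)-u_\B|>\theta'$, and let $B_j=z+2^{-j}(\B-z)$. Telescoping the means gives $\theta'\le C\sum_jD(B_j)$, so $D(B_j)^n\ge c\theta'^n2^{-j}$ for some $j$. By Vitali's lemma, all such $z$ are covered by balls whose radii sum to at most $C(D(\B)/\theta')^n$. Outside these balls $e^u\ge se^{-\theta'}$. Projecting the path onto the line through $a$ and $b$ proves (c).

By (b) and completeness, $\ph$ extends continuously to $\overline\B$. Near each boundary point it extends further, as $F$ followed by a local inverse of $\dev$. These extensions agree with one another, which proves (e).
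\end{proof}

Fix $\delta\le\delta(1/100)$, small enough in terms of $n$ for the arguments below, and put $\eps=\delta^n$. A chart is \emph{good} on $S$ if $D(S)\le\delta$ and $\nu(S)\le\eps$. If $\ph$ is good on a ball $B$ with center $a$ and size $s$, we call $\ph(B)$ a \emph{good ball} with center $\ph(a)$. By (b) and (c),
\begin{equation}\label{sandwich}
B(\ph(a),s/2)\subset\ph(B)\subset B(\ph(a),2s).
\end{equation}
For $x\in X$ define $r(x)$ by $\nu(B(x,r(x)))=\eps$. The term $f$ makes $r$ well defined and finite. It is positive, $\Gamma$-invariant and $1$-Lipschitz. At the center of a good ball of size $s$ we have $r\ge s/2$.

\begin{lemma}\label{grow}
Let $0<\delta'\le\delta$, and let $\ph$ be a chart on a ball $B$ with $D(B)\le\delta'/10$ and $\nu(B)\le\delta'^n$. Then $\ph$ extends to $\lambda B$ for some $\lambda\in[1,4]$, with
$$D(\lambda B)\le\delta'/2,\qquad\nu(\lambda B)\le\delta'^n,$$
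and either $\lambda=4$ or $\nu(\lambda B)=\delta'^n$. Moreover
\begin{equation}\label{linear}
D(\lambda B)\le C\big(D(B)+\nu(\lambda B)^{2/n}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be the mean of $\nabla u$ over $B$. Whenever $\ph$ extends to $\lambda B$ with $\lambda\le4$, the Sobolev--Poincar\'e inequality and \eqref{hess} give
\begin{equation}\label{poinc}
\|\nabla u-b\|_{L^n(\lambda B)}\le C\big(\nu(\lambda B)^{2/n}+D(\lambda B)^2\big).
\end{equation}
Also $\|b\|_{L^n(\lambda B)}\le4D(B)$. So the bounds $D(\lambda B)\le\delta'$ and $\nu(\lambda B)\le\delta'^n$ imply both \eqref{linear} and $D(\lambda B)\le\frac25\delta'+C\delta'^2\le\delta'/2$. Take the largest $\lambda\le4$ for which there is an extension with the two stated bounds. If $\lambda<4$ and $\nu(\lambda B)<\delta'^n$, then Lemma \ref{near}(e) and the implication just proved contradict maximality.
\end{proof}

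We shall use the special conformal transformations
$$\tau_b(z)=\frac{z-|z|^2b}{1-2b\cdot z+|b|^2|z|^2}.$$
The conformal factor $|\tau_b'|$ is the reciprocal of the denominator. When $|b||z|$ is small,
\begin{equation}\label{special}
d\tau_b=I+O(|b||z|),\qquad\nabla\log|\tau_b'|=2b+O(|b|^2|z|).
\end{equation}

\begin{lemma}\label{epsreg}
For every $x\in X$ there is a chart $\ph_x$, good on $\B$, with $\ph_x(0)=x$ and $\nu(\B)=\eps$. Its size lies in $[r(x)/2,2r(x)]$.
\end{lemma}

\begin{proof}
Restricting any chart at $x$ and rescaling, we get $\ph$ with $\ph(0)=x$, $D(\B)\le\delta/10$ and $\nu(\B)\le\eps$. Apply Lemma \ref{grow} with $\delta'=\delta$. If $\nu(\lambda\B)=\eps$, we rescale and stop.

Otherwise $\lambda=4$. By \eqref{poinc}, $\|\nabla u-b\|_{L^n(4\B)}\le C\delta^2$ with $|b|\le C\delta$. The map $\tau=\tau_{-b/2}$ fixes $0$ and sends $3\B$ into $4\B$. For the chart $\ph\circ\tau$, the function $u$ is replaced by $u\circ\tau+\log|\tau'|$. By \eqref{special} this chart has $D(3\B)\le C\delta^2\le\delta/10$. It has $\nu(3\B)\le\eps$, and the size of $3\B$ is at least $3e^{-C\delta}\ge2$ times the original size. We rescale and repeat. Sizes of good balls centered at $x$ are at most $2r(x)$, so the process stops. The last assertion follows from \eqref{sandwich}.
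\end{proof}

We choose these charts so that $\ph_{\gamma x}=\gamma\ph_x$ for $\gamma\in\Gamma$, and we put $V_x=\ph_x(\B)$. Let $\rho$ be the length distance of the metric $(\Lambda_0/r)^2g$, on $X$ and on $M$. The constant $\Lambda_0(n)\ge10$ is chosen so large that
$$B_\rho(x,10)\subset\ph_x(\tfrac1{10}\B).$$
Since $r$ is $1$-Lipschitz, $\rho$ is complete and $\log r$ is $\Lambda_0^{-1}$-Lipschitz for $\rho$. Lemma \ref{near} has two consequences that we use often.
\begin{enumerate}
\item[(P1)] If $\ph$ is good on a ball $B$ and $\lambda<1$, then $\ph(\lambda B)$ has $\rho$-diameter at most $C(\lambda)$.
\item[(P2)] A $\rho$-ball of radius $l$ in $X$ is covered by $C(t)e^{Cl}$ sets of $\rho$-diameter less than $t$.
\end{enumerate}
For (P1), note that $r\ge c(\lambda)s(B)$ on $\ph(\lambda B)$, and use the H\"older bound in (b). The same bound for $\ph_x$ gives (P2) when $l\le10$. The general case follows by induction, since $\rho$ is a length distance.

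We measure collapsing by the $\Gamma$-invariant function
$$m(x)=\#\{\gamma\in\Gamma:\rho(x,\gamma x)\le1\}.$$
A set of $\rho$-diameter less than $1$ contains at most $m(x)$ points of $\Gamma x$. From (P2) we get
\begin{equation}\label{mult}
\begin{gathered}
c(t)\,m(x)\le\#\{\gamma:\rho(x,\gamma x)<t\}\le Ce^{Ct}m(x),\\
m(y)\le Ce^{C\rho(x,y)}m(x).
\end{gathered}
\end{equation}
Fix a maximal $1$-separated set $\{p_i\}$ in $(M,\rho)$, and lifts $x_i\in X$. Give $p_i$, and each of its lifts, the \emph{weight} $\mu_i=1/m(x_i)$. A subset of $X$ of $\rho$-diameter less than $1$ meets at most one orbit $\Gamma x_i$, so it carries total weight at most $1$. Each point of $B_\rho(p_i,1)$ has at least $m(x_i)$ lifts in $B_\rho(x_i,2)$. Hence for $\Phi\ge0$ on $M$,
\begin{equation}\label{descend}
\int_{B_\rho(p_i,1)}\Phi\,dv_g\le\mu_i\int_{\ph_{x_i}(\frac12\B)}\Phi\,dv_g .
\end{equation}
In particular $\vol B_\rho(p_i,1)\le C\mu_ir(p_i)^n$.

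The measure $\nu$ on $V_x$ may be concentrated near the boundary. We therefore need to control the overlap of good balls up to their boundaries. A \emph{good cone} is a chart $\ph$ together with a set
$$\mathcal C=\{a+\zeta:0<|\zeta|<\ell,\ \angle(\zeta,e)<\tfrac1{10}\},\qquad|e|=1,$$
on which it is good, where $a$ also lies in the domain of $\ph$. Its \emph{vertex} is $\ph(a)$, its \emph{direction} is that of $d\ph_a(e)$, and its \emph{head} is $\ph(a+\ell e/2)$. For $t\le\ell/2$ let $B_t\subset\mathcal C$ be the ball with center $a+te$ and radius $t/20$. The \emph{size} of the cone is $s(B_{\ell/2})$. By Poincar\'e's inequality, the mean of $u$ over $B_t$ changes by at most $C\delta$ when $t$ changes by a factor at most two. Therefore
\begin{equation}\label{conesize}
\begin{aligned}
s(B_t)&\le C(t/t')^{1/2}s(B_{t'})&&\text{for }t\le t',\\
d(\ph(a),\ph(z))&\approx s(B_t)&&\text{for }z\in\tfrac12B_t .
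\end{aligned}
\end{equation}
In the second line, the upper bound comes from summing a geometric series. The lower bound comes from \eqref{sandwich} and the injectivity of $\ph$.

\begin{lemma}\label{cones}
There is $\beta(n)>0$ with the following property. Suppose that two good cones have the same vertex, that their directions make an angle at most $\beta$, and that their sizes differ by a factor at most $\Lambda$. Then the $\rho$-distance between their heads is at most $C(\Lambda)$.
\end{lemma}

\begin{proof}
Use primes for the second cone. After similarities we may assume that $a=a'=0$, $e=e'$ and $u(0)=u'(0)$. By symmetry we may assume $\ell\le\ell'$. Near $0$ we have $\ph=\ph'\circ\tau$, where $\tau=O\tau_b$ with $O\in O(n)$ and $\angle(Oe,e)\le\beta$. Put
$$\ell_0=\min\{3\ell/4,\ \beta/|b|\},\qquad\mathcal C_0=\{0<|z|<\ell_0,\ \angle(z,e)<\tfrac1{20}\}.$$
On $\mathcal C_0$ we have $|\tau(z)-Oz|\le C\beta|z|$. For small $\beta$ it follows that $\tau(\mathcal C_0)\subset\mathcal C'$, so $\ph=\ph'\circ\tau$ on $\mathcal C_0$. There $\log|\tau_b'|=u-u'\circ\tau$. By \eqref{special} and the conformal invariance of the $L^n$ norm of a gradient,
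$$c|b|\ell_0\le\|\nabla\log|\tau_b'|\|_{L^n(\mathcal C_0)}\le2\delta .$$
We take $\delta<c\beta/2$. Then $|b|\ell_0<\beta$, so $\ell_0=3\ell/4$. Thus the first head lies in $\ph'(\frac12B'_t)$, where $t=\ell/2$. By \eqref{conesize}, the size of the first cone is at most $C(\ell/\ell')^{1/2}$ times that of the second. Hence $\ell\ge c(\Lambda)\ell'$. Now apply (P1) to a chain of at most $C(\Lambda)$ balls along the axis of the second cone.
\end{proof}

Let $I(s)=\{i:s\le r(p_i)<2s\}$.

\begin{lemma}\label{overlap}
For $y\in X$ and $s>0$, the set $\{x:y\in V_x,\ s\le r(x)<2s\}$ is covered by $C$ sets of $\rho$-diameter less than $1$. Consequently
\begin{equation}\label{ballmult}
\#(\Gamma y\cap V_x)\le Cm(x),
\end{equation}
and for every $J\subset I(s)$,
\begin{equation}\label{weak}
\sum_{i\in J}\mu_i\le C\,\nu\Big(\bigcup_{i\in J}\pi(V_{x_i})\Big).
\end{equation}
\end{lemma}

\begin{proof}
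Let $y=\ph_x(a)$. The cone of length $1$ at $a$ with axis $-a/|a|$ (any axis if $a=0$) lies in $\B$. Its size is $\approx s$, and its head is at bounded $\rho$-distance from $x$. Divide the directions at $y$ into $C$ sets of diameter at most $\beta$. The first assertion then follows from Lemma \ref{cones} and (P2).

Since $\gamma y\in V_x$ if and only if $y\in V_{\gamma^{-1}x}$, we obtain \eqref{ballmult}, and also
$$\sum_{i\in J}\mu_i\,\#(\Gamma y\cap V_{x_i})\le C .$$
The left side is a function of $\pi(y)$ which vanishes outside $\bigcup_J\pi(V_{x_i})$. Its $\nu$-integral over $M$ is $\sum_J\mu_i\nu(V_{x_i})=\eps\sum_J\mu_i$. This proves \eqref{weak}.
\end{proof}

Finally we need a smooth substitute for $r^{-2}g$. We first note:
\begin{enumerate}
\item[(P3)] If $\ph_x(\frac12\B)$ meets $\ph_y(\frac12\B)$, then the M\"obius map $\tau$ extending $\ph_y^{-1}\ph_x$ near a common point lies in a compact set depending only on $n$.
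\end{enumerate}
Indeed $r(x)\approx r(y)$ by (P1). If $\ph_x(a)=\ph_y(a')$ is the common point, Lemma \ref{near} shows that $\tau$ maps $\{|z-a|<c\}$ into $\B$, and that $\tau^{-1}$ maps $\{|z-a'|<c\}$ into $\B$. This bounds $\tau$ in the M\"obius group.

\begin{lemma}\label{smooth}
There are a smooth complete metric $\hat g$ on $M$, conformal to $g$, and a smooth partition of unity $\{\xi_i\}$, with $\xi_i$ supported in $B_\rho(p_i,C)$, such that the following holds. In every chart $\ph_x$ we have $\hat g=e^{2\hat u}|dz|^2$ with
$$|\nabla^l\hat u|+\sum_i|\nabla^l\xi_i|\le C(l)\quad\text{on }\tfrac12\B,\qquad l\ge0 .$$
\end{lemma}

\begin{proof}
Fix $0\le\zeta\in C_c^\infty(\frac15\B)$ equal to $1$ on $\frac1{10}\B$. Put
$$\hat g=\sum_i\sum_{y\in\Gamma x_i}\mu_i\,(\ph_y)_*(\zeta|dz|^2),\qquad
\zeta_i=\sum_{y\in\Gamma x_i}\mu_i\,\zeta\circ\ph_y^{-1},$$
and $\xi_i=\zeta_i/\sum_j\zeta_j$. These are $\Gamma$-invariant. By (P1) and (P2), the terms that are nonzero near a given point have total weight at most $C$. On the other hand, each point is within $\rho$-distance $2$ of $m(x_i)$ points of some orbit $\Gamma x_i$. So the terms with $\zeta=1$ at that point have total weight at least $1$. The bounds now follow from (P3). They imply that $\hat g$-balls of radius $1$ have bounded $\rho$-diameter, so $\hat g$ is complete.
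\end{proof}

\section{On the ends}\label{ends}

In this section we assume that $\Ric\in L^{n/2}$, so that $\nu(M)<\infty$. Call a chart \emph{tame} on $S$ if $D(S)<\infty$ and the fibers of $\pi\circ\ph$ in $S$ have bounded cardinality. In that case $\nu(S)<\infty$.

Suppose $\ph$ is tame on the half-space $\{z\cdot e>0\}$. Let $s_t$ be the size of the ball with center $te$ and radius $t/2$. For large $t$ this ball is good. As in \eqref{conesize}, we have $s_t\to\infty$ and $d(\ph(e),\ph(te))\le Cs_t$ for large $t$. Since $r$ is $1$-Lipschitz,
\begin{equation}\label{rlarge}
r(\ph(te))\approx s_t\to\infty\qquad(t\to\infty).
\end{equation}
If $\ph$ is tame on the exterior of a ball, this holds uniformly in $e$.

An ALE end lifts to a chart $\ph$ on $\{|z|>1\}$, whose image is a component of the preimage of the end. Since $\ph$ is injective, the stabilizer of this component is $G$. So $G$ embeds in $\Gamma$, and $\ph$ is tame. For large $|z|$, any $\gamma$ that moves $\ph(z)$ by $\rho$-distance at most $1$ belongs to $G$, by \eqref{rlarge}. The $G$-orbit of $\ph(z)$ has bounded $\rho$-diameter, by (P1). Hence
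\begin{equation}\label{mG}
c|G|\le m(\ph(z))\le|G|\qquad\text{for large }|z| .
\end{equation}

\begin{lemma}\label{widen}
A chart that is tame on a half-space agrees, on a smaller half-space, with a chart that is tame on the exterior of a ball.
\end{lemma}

\begin{proof}
Pass to a smaller half-space and change coordinates, so that it becomes $H=\{z_n>0\}$, with inner normal $e$, and
$$D(H)\le\delta/20,\qquad\nu(H)\le(\delta/2)^n .$$
By \eqref{rlarge} and \eqref{sandwich}, $\ph(H)$ contains $B_\rho(\ph(te),c)$ for large $t$. So tameness and \eqref{mult} show that $m(\ph(te))$ stays bounded as $t\to\infty$.

For each $z$ with $z_n=|z|/8>0$, let $B_z\subset H$ be the ball with center $z$ and radius $z_n$. Lemma \ref{grow}, with $\delta'=\delta/2$, extends $\ph$ to a ball $\lambda_zB_z$. If two of these balls meet, they meet on the segment between their centers, which lies in $H$. So we obtain a chart $\ph$ on $W=H\cup\bigcup_z\lambda_zB_z$.

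\emph{Every $a\in W$ is the vertex of an infinite cone in $W$ on which $\ph$ is good and whose axis $e'$ has $e'_n\ge1/4$.} If $a\in H$, take $e'=e$. If $a\in\lambda_zB_z\setminus H$, put $\ell_0=|z-a|<4z_n$ and $e'=(z-a)/\ell_0$. Then $e'_n\ge z_n/\ell_0>1/4$. A point $a+\zeta$ of the cone lies in $\lambda_zB_z$ if $|\zeta|\le\ell_0$. If $|\zeta|\ge\ell_0$, then
$$a_n+\zeta_n\ge a_n+\ell_0(e'_n-\tfrac1{10})=z_n-\ell_0/10>0 .$$
So the cone lies in $\lambda_zB_z\cup H$, where $\ph$ is good.

Suppose that $a_1,\dots,a_N\in W$ are distinct and $\ph(a_l)=\gamma_ly$ for some $y\in X$. Truncate their cones at a length $t$ much larger than all $|a_l|$. The truncated cones have comparable sizes, and their heads are at bounded $\rho$-distance from $\ph(te)$, by (P1). After translation by $\gamma_l^{-1}$ they all have vertex $y$. By Lemma \ref{cones}, the $N$ points $\gamma_l^{-1}\ph(te)$ lie in $C$ sets of bounded $\rho$-diameter. Hence $N\le Cm(\ph(te))$. Thus the fibers of $\pi\circ\ph$ in $W$ are bounded, and $\nu(W)<\infty$.

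It follows that $\nu(\lambda_zB_z)\to0$ as $|z|\to\infty$, and so $\lambda_z=4$ for large $|z|$. As $4B_z$ has radius $|z|/2$, the set $W$ contains
$$W'=\{z:|z|>T,\ z_n>-|z|/10\}$$
for large $T$. Cover $W'\setminus H$ by a subfamily of the balls $4B_z$ with bounded overlap, and sum the $n$th powers of \eqref{linear}. This gives $D(W')<\infty$. So $\ph$ is tame on $W'$, which contains a half-space with inner normal $e'$ whenever $|e'-e|<1/20$.

Now consider lifts of $F=\dev\circ\ph$ over sets $\{|z|>T,\ \angle(z,e')<\alpha\}$, and their germs as $T\to\infty$ and $\alpha\to0$. Repeating the step above, we can continue the germ of $\ph$ at $e$ along any path in $\Sp^{n-1}$. The continuation is unique and $\Sp^{n-1}$ is simply connected. So the germ reached at $e'$ does not depend on the path. It is represented by a tame chart on a half-space $\{z\cdot e'>T(e')\}$ with $T(e')>0$. Two of these charts agree on their common domain, which is convex and, if nonempty, contains one of the sets above. Finitely many of the half-spaces cover the exterior of a ball.
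\end{proof}

\begin{lemma}\label{toALE}
A chart that is tame on the exterior of a ball is, near infinity and up to a similarity, the lift of an ALE end.
\end{lemma}

\begin{proof}
By \eqref{rlarge}, for large $T$ the set $\ph(\{|z|\ge T\})$ is closed in $X$ and has compact boundary. Choose $r_0$ larger than the values of $r$ on this boundary. Then some component $Y$ of $\{r>r_0\}$ lies in $\ph(\{|z|>T\})$ and contains $\ph(z)$ for all large $|z|$. Each $\gamma\in\Gamma$ either preserves $Y$ or moves it off itself. The stabilizer $G$ of $Y$ is finite, by tameness. It acts on $\ph^{-1}(Y)$ by M\"obius maps preserving $r\circ\ph$, and these must fix $\infty$. A finite group of similarities has a fixed point, which we take as the origin. Then $G\subset O(n)$, and $G$ acts freely on large spheres. For large $T'$ the map $\pi\circ\ph$ embeds $\{|z|\ge T'\}/G$ in $M$. The embedding is proper because $r\circ\ph\to\infty$.
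\end{proof}

\begin{proposition}\label{dich}
Let $q_l$ be a sequence leaving every compact subset of $M$, with $m(q_l)$ bounded. Then a subsequence converges to an ALE end.
\end{proposition}

\begin{proof}
Let $y_l$ be a lift of $q_l$. By \eqref{ballmult}, $\eps=\nu(V_{y_l})\le Cm(q_l)\,\nu(\pi(V_{y_l}))$. So all the sets $\pi(V_{y_l})$ meet one compact set, and hence $r(q_l)\to\infty$. Choose the lifts so that $V_{y_l}$ contains a point $y_l'$ of a fixed compact subset of $X$.

In the chart $\ph_{y_l}$, shrink $\B$ homothetically toward the preimage of $y_l'$ until its size is $1$. Reparametrize so that the shrunken ball becomes $\B$. We get charts $\psi_l$, good on balls $B_l\supset\B$ of radii $\ell_l$, with $\psi_l(B_l)=V_{y_l}$. By Lemma \ref{near}(d), $\ell_l\to\infty$. After a rotation the center of $B_l$ is a nonnegative multiple of a fixed unit vector $e$. Then $B_l$ contains the ball with diameter $[0,\ell_le]$, and these balls exhaust $H=\{z\cdot e>0\}$.

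By Lemma \ref{near}(b) and (d), the $\psi_l$ are locally bounded and equicontinuous on $H$. A subsequence converges to a map $\psi$, which is nonconstant by \eqref{sandwich}. A nonconstant locally uniform limit of M\"obius maps is M\"obius. So $\psi$ is a chart, the convergence is smooth, and $\psi$ is good on $H$. Any finite subset of $\psi(H)$ lies in $V_{y_l}$ for large $l$, so $\psi$ is tame by \eqref{ballmult}. By Lemmas \ref{widen} and \ref{toALE}, $\pi\psi(te)$ converges to an ALE end as $t\to\infty$.

Write $\psi(2e)=\psi_l(a_l)$ with $a_l\to2e$. In the chart $\psi_l$ take the cone at $a_l$ with axis $e$ and length $\ell_l/2$. For large $l$ it lies in $B_l$, its size is $\approx r(q_l)$, and its head is at bounded $\rho$-distance from $y_l$. Compare it with the cone of the same size in the chart $\psi$, at $2e$ with axis $e$. Lemma \ref{cones} gives $\rho(y_l,\psi(t_le))\le C$ for some $t_l\to\infty$. Since $\rho$ is complete, $q_l$ converges to the same end.
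\end{proof}

\begin{proposition}\label{finite}
$M$ has finitely many ALE ends.
\end{proposition}

\begin{proof}
Suppose there are infinitely many. Only finitely many have $|G|$ below any given bound. Otherwise we could choose points farther and farther out in distinct such ends, with $m$ bounded by \eqref{mG}. This would contradict Proposition \ref{dich}, because an ALE end is isolated among the ends. We shall show that an end with a large group also leads to a point where $m$ is bounded.

\emph{Step 1.} Extend a lift $\ph$ of an ALE end to $\{|z|>t_0\}$, with $t_0\ge0$ minimal. Call the image $U$ a \emph{cap}. It is invariant under the group $G\subset\Gamma$ of the lift. If $t_0=0$, a boundary point of $U$ in $X$ can only correspond to $z=0$. Then $X$ is $\R^n$ or $\R^n\setminus\{0\}$, and $M$ has at most two ALE ends. So $t_0>0$ for every cap. We claim:
\begin{enumerate}
\item[$(*)$] If two caps meet and their groups share an element $\sigma\ne1$, then they coincide, and their coordinates differ by a similarity.
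\end{enumerate}
Indeed, in either system of coordinates $\sigma$ acts as a M\"obius map whose only fixed points are $0$ and $\infty$. So the change of coordinates preserves $\{0,\infty\}$. If it interchanged these points, the two charts would combine to a chart on $\R^n\setminus\{0\}$, which is excluded. So it is a similarity fixing $0$, and $(*)$ follows from the minimality of $t_0$.

\emph{Step 2.} If $\rho(x,\gamma x)\le1$, let $\gamma_x$ be the M\"obius map that equals $\ph_x^{-1}\gamma\ph_x$ near $0$. It determines $\gamma$, and it lies in a fixed compact set by (P3). Write $\|\cdot\|$ for the distance to the identity in a left invariant metric on the M\"obius group. Consider the finite sets
$$N(x,\vartheta)=\{\gamma\in\Gamma:\rho(x,\gamma x)\le1,\ \|\gamma_x\|<\vartheta\}.$$
For small $\vartheta$, such a $\gamma$ acts by $\gamma_x$ on all of $\ph_x(\frac12\B)$, and it moves these points by $\rho$-distance at most $C\vartheta^{1/2}$. Hence products and inverses of a bounded number of such elements can be computed in the M\"obius group. By (P3), $N(y,\vartheta)\subset N(x,C_1\vartheta)$ when $\rho(x,y)\le1$, with $C_1=C_1(n)\ge1$. Near the identity, $\|[\tau_1,\tau_2]\|\le C\|\tau_1\|\|\tau_2\|$. We fix $\vartheta=\vartheta(n)$ so small that for $\gamma,\sigma\in N(x,C_1\vartheta)$,
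\begin{equation}\label{zass}
[\gamma,\sigma]\in N(x,C_1\vartheta),\qquad\|[\gamma,\sigma]_x\|\le\tfrac12\|\gamma_x\| .
\end{equation}
By the pigeonhole principle there is $m_0(n)$ such that $N(x,\vartheta)\ne\{1\}$ whenever $m(x)>m_0$.

\emph{Step 3.} Take a cap $U=\ph(\{|z|>1\})$ with $|G|$ so large that $m>m_0$ near infinity. By minimality there is a unit vector $e$ such that $\ph$ does not extend to a neighborhood of $e$. Put $y_t=\ph(te)$ for $t>1$. The M\"obius map $\tau$ extending $\ph^{-1}\ph_{y_t}$ sends $0$ to $te$. The set $\tau(\B)\cap\{1<|z|<\infty\}$ is connected, so $\ph=\ph_{y_t}\tau^{-1}$ on it. Therefore $\tau(\B)$ contains neither $e$ nor $\infty$. It is thus a Euclidean ball or half-space whose boundary is within $t-1$ of $\tau(0)$. This gives $|\tau'(z)|\le2(t-1)(1-|z|)^{-2}$, and hence
\begin{equation}\label{inside}
B_\rho(y_t,10)\subset\ph\big(\{|z-te|<(t-1)/2\}\big)\subset U .
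\end{equation}

Let $(t_*,\infty)$ be the largest interval of this form, with $t_*\ge1$, on which $m(y_t)>m_0$. We claim that $N(y_t,\vartheta)\subset G$ for all $t>t_*$. This holds for large $t$. Suppose it holds at $t'>t_*$, and let $\rho(y_t,y_{t'})\le1$. Choose $1\ne\sigma\in N(y_{t'},\vartheta)$. Given $\gamma_0\in N(y_t,\vartheta)$, put
$$\gamma_{j+1}=\gamma_j\sigma\gamma_j^{-1}\sigma^{-1}.$$
By \eqref{zass} and the finiteness of $N(y_t,C_1\vartheta)$, we have $\gamma_j=1$ for large $j$. If $\gamma_{j+1}\in G$, then the groups of the caps $U$ and $\gamma_jU$ share the element $\gamma_j\sigma\gamma_j^{-1}\ne1$. Both caps contain $\gamma_jy_t$, by \eqref{inside}. So by $(*)$, $\gamma_j$ preserves $U$ and acts on it by a similarity, which means $\gamma_j\in G$. Descending induction gives $\gamma_0\in G$, and the claim follows.

Since $G$ acts freely on the unit sphere, \eqref{inside} shows that $N(y_t,\vartheta)\cap G=\{1\}$ for $t$ near $1$. Hence $t_*>1$. Take $t$ slightly larger than $t_*$ and use \eqref{mult}. We obtain $y\in X$ and $\sigma\in G\setminus\{1\}$ with
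$$B_\rho(y,10)\subset U,\qquad\rho(y,\sigma y)\le1,\qquad m(y)\le Cm_0 .$$

\emph{Step 4.} We have such data $(U_l,y^l,\sigma_l)$ for infinitely many distinct ends. Suppose $\pi(y^l)$ has a convergent subsequence. After changing lifts we may assume that $y^l$ converges. Then the caps $U_l$ eventually meet one another, and the $\sigma_l$ range over a finite set. This contradicts $(*)$. Otherwise, by Proposition \ref{dich}, we may assume that $y^l$ tends to infinity in a fixed lift of one ALE end. For large $l$, the element $\sigma_l$ then lies in the group of that lift. By $(*)$, $U_l$ is the cap of that lift, which is again a contradiction.
\end{proof}

Let $E_1,\dots,E_k$ be the interiors of disjoint neighborhoods of the ALE ends, as in Definition \ref{ALE}, and put $M'=M\setminus\bigcup E_j$. The next lemma says that $M'$ is negligible at large scales.

\begin{lemma}\label{thin}
Let $\alpha(s)=\sum\{\mu_i:i\in I(s),\ p_i\in M'\}$. Then $\alpha(s)\le C\nu(M)$ for all $s>0$, and $\alpha(s)\to0$ as $s\to\infty$.
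\end{lemma}

\begin{proof}
The bound follows from \eqref{weak}. Given $\theta>0$, choose a compact $K\subset X$ with $\nu(M\setminus\pi(K))<\theta$. By \eqref{weak}, the indices $i\in I(s)$ for which $V_{x_i}$ misses $\Gamma K$ have total weight at most $C\theta$.

A good ball of size at least $1$ that meets $K$ contains a good ball of size $1$ that meets $K$. By \eqref{sandwich}, it therefore contains a point of a finite set depending only on $K$. By the first assertion of Lemma \ref{overlap}, the number of remaining indices in $I(s)$ is bounded independently of $s\ge2$. By Proposition \ref{dich}, $m(p_i)\to\infty$ uniformly over $i\in I(s)$ with $p_i\in M'$, as $s\to\infty$. So $\limsup\alpha(s)\le C\theta$.
\end{proof}

\section{Proof of Theorem \ref{four}}

We prove that $\Ric\in L^2$. The other assertions are then the case $n=4$ of Theorem \ref{main}, whose proof does not use the present section. Put $\mathcal E(t)=1+\nu(B(o,t))$, where the ball is taken in $M$.

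\begin{lemma}\label{cutoff}
Let $M^4$ be complete and locally conformally flat, and let $0<\tau\le t$. There is $\eta\in C_c^\infty(M)$ with $0\le\eta\le1$, $\eta=1$ on $B(o,t)$, and
$$\int_M|\Delta_g\eta|^2dv_g\le Ce^{Ct/\tau}\,\mathcal E(t+C\tau).$$
\end{lemma}

\begin{proof}
We repeat the constructions that follow Lemma \ref{epsreg}, with $r_\tau=\min\{r,\tau\}$ in place of $r$. Where $r(x)>\tau$, we restrict $\ph_x$ to a concentric ball of size $\tau/2$. The proofs and constants are unchanged, with two provisos. First, (P1) and Lemma \ref{cones} now apply to balls and cones of size at most $C\tau$, which are the only ones used. Second, \eqref{weak} applies only to indices with $r(p_i)\le\tau$, for which we still have $\nu(V_{x_i})=\eps$.

Choose a universal constant $K$ so that $B(p_i,K\tau)$ contains $\pi(V_{x_i})$ and the support of $\xi_i$. Let $\kappa:\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
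$$\eta=\sum_i\kappa\Big(\frac{d(o,p_i)-t}{K\tau}\Big)\xi_i .$$
Then $\eta=1$ on $B(o,t)$. The support of $\eta$ is covered by the balls $B_\rho(p_i,1)$ with $i\in J=\{i:d(o,p_i)\le t+4K\tau\}$. On $\ph_{x_i}(\frac12\B)$, the coefficients occurring in $\eta$ differ by at most $Cr_\tau(p_i)/\tau$. By Lemma \ref{smooth}, the first two coordinate derivatives of $\eta$ obey the same bound. In a chart, $|\Delta_g\eta|^2dv_g=|\Delta\eta+2\nabla u\cdot\nabla\eta|^2dz$. So \eqref{descend} gives
$$\int_M|\Delta_g\eta|^2dv_g\le C\sum_{i\in J}\mu_i\big(r_\tau(p_i)/\tau\big)^2 .$$
Apply \eqref{weak} at each dyadic scale below $\tau$. The terms with $r(p_i)\le\tau$ then sum to at most $C\mathcal E(t+6K\tau)$.

If $r(p_i)>\tau$, follow a minimizing geodesic from $p_i$ toward $o$, stopping when $r=\tau/4$ or at $o$. This path has $\rho$-length at most $Ct/\tau$. It ends within $\rho$-distance $1$ of some $p_j$. Either $\rho(o,p_j)\le1$, or $\tau/8\le r(p_j)\le\tau/2$ and $d(o,p_j)\le t+5K\tau$. By (P2) and \eqref{weak}, all such $p_j$ have total weight at most $C\mathcal E(t+6K\tau)$. By (P2) and \eqref{mult}, the $p_i$ within $\rho$-distance $Ct/\tau$ of a given $p_j$ have total weight at most $Ce^{Ct/\tau}\mu_j$. This bounds the remaining terms.
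\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Multiply \eqref{Q4} by $\eta$ and integrate by parts:
$$\int_M\eta|E|^2dv_g\le4\int_MQ_g^-dv_g+\frac1{12}\|R\|_{L^2}^2+\frac13\|R\|_{L^2}\|\Delta_g\eta\|_{L^2}.$$
Since $|A|^2\le C(R^2+|E|^2)$, Lemma \ref{cutoff} gives
$$\log\mathcal E(t)\le C'\frac t\tau+\frac12\log\mathcal E(t+C\tau),\qquad0<\tau\le t .$$
Given $t_1>0$, put $\tau_j=t_1/j^2$ and $t_{j+1}=t_j+C\tau_j$. Then $t_j\le(1+2C)t_1$ for all $j$. Iterating $l$ times and enlarging $C'$, we get
$$\log\mathcal E(t_1)\le C'\sum_{j\ge1}j^22^{-j}+2^{-l}\log\mathcal E\big((1+2C)t_1\big).$$
Letting $l\to\infty$ bounds $\mathcal E(t_1)$ independently of $t_1$. Hence $\Ric\in L^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part (1)]
After Section \ref{ends}, only the volume formula remains. On $E_j$ let $s_t=te^{u_t}$, where $u_t$ is the mean of $u$ over $\{t/2<|z|<t\}$. Since $D(\{|z|>t\})\to0$, we have $s_{t/2}/s_t\to1/2$. Moreover, Lemma \ref{near} applies with $\theta\to0$ to the balls of radius $t/5$ centered in this annulus. So the image of the annulus in $E_j$ has volume $(1-2^{-n}+o(1))\omega_ns_t^n/|G_j|$. Each point of its outer boundary is at distance $(\frac12+o(1))s_t$ from its inner boundary, uniformly. Summing over dyadic annuli gives
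$$d(o,z)=(1+o(1))s_{|z|},\qquad\vol\big(E_j\cap\{|z|<t\}\big)=(1+o(1))\frac{\omega_ns_t^n}{|G_j|}.$$
So $E_j$ contributes $1/|G_j|$ to the limit. On $B(o,s)$ we have $r\le r(o)+s$. By \eqref{descend} and Lemma \ref{thin},
$$\vol\big(M'\cap B(o,s)\big)\le C'+C\sum_{l\in\Z,\ 2^l\le Cs}2^{nl}\alpha(2^l)=o(s^n).\qedhere$$
\end{proof}

From now on $n$ is even. We use the chopping theorem of Cheeger and Gromov \cite{CG2}, in the following form. \emph{Let $Y$ be a subset of a complete $n$-manifold with sectional curvature bounded by $\Lambda$ in absolute value, and let $Y_1$ be its $1$-neighborhood. Then there is a smooth domain between $Y$ and $Y_1$ whose boundary has second fundamental form at most $C(n,\Lambda)$ and volume at most $C(n,\Lambda)\vol(Y_1\setminus Y)$.}

\begin{lemma}\label{exhaust}
For all large $s$ there are a compact smooth domain $\Omega_s\subset M'$ with boundary $\partial M'\sqcup\Sigma_s$, a smooth compactly supported function $\eta_s:M'\to[0,1]$, and a set of indices $J_s$, such that:
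\begin{enumerate}
\item[(a)] each compact subset of $M'$ lies in $\Omega_s$ for large $s$;
\item[(b)] $\eta_s=1$ on $\Omega_s$, and the $\hat g$-derivatives of $\eta_s$ of each order are bounded uniformly in $s$;
\item[(c)] $\{\eta_s\ne0\}\setminus\Omega_s\subset\bigcup_{i\in J_s}B_\rho(p_i,1)$, and $\sum_{i\in J_s}\mu_i\to0$;
\item[(d)] for the metric $\hat g$, the second fundamental form of $\Sigma_s$ is uniformly bounded and $\vol(\Sigma_s)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large constant $K=K(n)$. For $t\in[s^2,2s^2]$ put
$$Z=\{p\in M':r(p)\le s,\ d(o,p)\le t\},\qquad Z'=\{p\in M'\setminus Z:\rho(p,Z)\le K\}.$$
Let $J_s$ consist of the $i$ for which $B_\rho(p_i,1)$ meets $Z'$. For large $s$ each such $p_i$ lies in $M'$ and has $r(p_i)\le Cs$. It also satisfies
$$r(p_i)\ge s/C\qquad\text{or}\qquad|d(o,p_i)-t|\le Cr(p_i).$$
The indices of the first kind have total weight $o(1)$, by Lemma \ref{thin}. For those of the second kind, the average over $t$ of the total weight is at most
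$$\frac C{s^2}\sum_{l\in\Z,\ 2^l\le Cs}2^l\alpha(2^l)\le\frac{C'}s .$$
So we can choose $t$ with $\sum_{J_s}\mu_i\to0$. By \eqref{descend} and Lemma \ref{smooth}, $\vol_{\hat g}(Z')\to0$.

Apply the chopping theorem in $(M,\hat g)$ to $Y=Z\cup\bigcup E_j$. For large $K$ we have $Y_1\setminus Y\subset Z'$. Let $\Omega_s$ be the part of the resulting domain that lies in $M'$. Let $\eta_s$ be the sum of those $\xi_i$ whose support meets $\Omega_s$. If $K$ is large enough, then $\eta_s$ vanishes on $M'\setminus(Z\cup Z')$.
\end{proof}

Fix a metric $h$ conformal to $g$, equal to $\hat g$ near $M'$ and to $|dz|^2$ on each $E_j\cap\{|z|\ge2\}$. Write $g=e^{2w}h$. Extend $\eta_s$ over each $E_j$ as a fixed cutoff function of $|z|/s$, equal to $1$ for $|z|\le s$ and to $0$ for $|z|\ge2s$.

\begin{lemma}\label{div}
As $s\to\infty$,
\begin{align*}
\int_M\eta_sQ_g\,dv_g&=c_n\int_M\eta_s\Pf_h\,dv_h+o(1),\\
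\int_M\eta_s\Pf_g\,dv_g&=\int_M\eta_s\Pf_h\,dv_h+o(1).
\end{align*}
\end{lemma}

\begin{proof}
We use three standard identities. First, for a locally conformally flat metric, $\Pf_h$ is a constant multiple of $\sigma_{n/2}(h^{-1}A_h)$, and $Q_h=c_n\Pf_h+\operatorname{div}T_h$, where $T_h$ is a universal polynomial in the curvature and its derivatives \cite{GJ}. Second, $P_h=d^*S_hd$ for a natural differential operator $S_h$ of order $n-2$ on one-forms \cite{Bra}. Third, along $h_\lambda=e^{2\lambda w}h$,
$$\frac d{d\lambda}\Big(\sigma_{n/2}(h_\lambda^{-1}A_{h_\lambda})\,dv_{h_\lambda}\Big)=-\operatorname{div}_{h_\lambda}(\mathcal T_\lambda\nabla w)\,dv_{h_\lambda},$$
where $\mathcal T_\lambda$ is the Newton tensor of $A_{h_\lambda}$ of degree $n/2-1$ \cite{Via}. By \eqref{law} and integration by parts, both errors in the lemma are at most a constant times the integral of
\begin{equation}\label{error}
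|d\eta_s||T_h|+|S_h^*d\eta_s||dw|+|d\eta_s||dw|\big(|A_h|+|\nabla^2w|+|dw|^2\big)^{\frac n2-1}.
\end{equation}
Here norms, derivatives and volume refer to $h$.

On $M'$, the function \eqref{error} vanishes outside $\bigcup_{J_s}B_\rho(p_i,1)$ and is at most $C(1+|dw|^n+|\nabla^2w|^{n/2})$. In the chart $\ph_{x_i}$ we have $w=u-\hat u$. So by \eqref{hess} and Lemma \ref{smooth}, this bound has integral at most $C$ over $\frac12\B$. By \eqref{descend}, $M'$ contributes at most $C\sum_{J_s}\mu_i=o(1)$.

On $E_j$, the function \eqref{error} is supported in $S=\{s\le|z|\le2s\}$. There $h$ is flat, $w=u$, and $|\nabla^l\eta_s|\le C(l)s^{-l}$. By H\"older's inequality and \eqref{hess}, the contribution of $E_j$ is at most $C'D(S)=o(1)$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3)]
Apply the Gauss--Bonnet--Chern formula for $h$ to the domain $\Omega_s\cup\bigcup_j(E_j\cap\{|z|\le s\})$, which retracts onto $\Omega_s$. The boundary term of a round sphere in $\R^n$ is $1$, so the boundary component in $E_j$ contributes $1/|G_j|$. The contribution of $\Sigma_s$ is $o(1)$, by Lemma \ref{exhaust}(d). The integral of $\eta_s\Pf_h$ outside this domain is $o(1)$, by Lemma \ref{exhaust}(c) and \eqref{descend}. Hence
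$$\int_M\eta_s\Pf_h\,dv_h=\chi(\Omega_s)-\sum_j\frac1{|G_j|}+o(1).$$
We have $|\Pf_g|\le C|A|^{n/2}\in L^1$ and $\eta_s\to1$ pointwise. So Lemma \ref{div} shows that $\chi(\Omega_s)\to\chi_*$. Thus $\chi_*$ is an integer, and $\chi(\Omega_s)=\chi_*$ for large $s$. Lemma \ref{div} also gives
$$\lim_{s\to\infty}\int_M\eta_sQ_g\,dv_g=c_n\Big(\chi_*-\sum_j\frac1{|G_j|}\Big).$$
If one of $Q_g^\pm$ is integrable, Fatou's lemma shows that the other is. Dominated convergence then proves (3).

It remains to identify $\chi_*$ when $M$ has finite topological type. Then $M'=M_0\cup(N\times[0,\infty))$, where $N$ is a closed $(n-1)$-manifold, possibly empty, and $M_0$ is compact and homotopy equivalent to $M$. For large $s$ we have $M_0\subset\Omega_s$ and $\Sigma_s\subset N\times(0,T)$ for some $T$. The hypersurface $\Sigma_s$ divides $N\times[0,T]$ into two compact domains: $W=\Omega_s\cap(N\times[0,T])$, and $W'\supset N\times\{T\}$. Since $\chi(N)=0$, we have $\chi_*=\chi(M)+\chi(W)$.

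For a compact submanifold $Y\subset M$, let $b_q(Y)$ be the $q$th $L^2$-Betti number of the $\Gamma$-covering $\pi^{-1}(Y)\to Y$. These numbers have alternating sum $\chi(Y)$ and satisfy the Mayer--Vietoris inequalities. For closed $Y$, the number $b_q(Y)$ is the integral over $Y$ of the pointwise trace of the projection onto the $L^2$ harmonic $q$-forms of $\pi^{-1}(Y)$. See \cite[Chapter 1]{Luc} for these facts. Mayer--Vietoris gives
$$b_q(W)+b_q(W')\le b_q(\Sigma_s)+b_q(N).$$
The composite $N\times\{T\}\to W'\to N\times[0,T]$ is a homotopy equivalence, so $b_q(W')\ge b_q(N)$. Hence $b_q(W)\le b_q(\Sigma_s)$.

By Lemma \ref{smooth}, $(X,\hat g)$ has bounded curvature and injectivity radius bounded below. The hypersurfaces $\pi^{-1}(\Sigma_s)$ have bounded second fundamental form, so they have the same two properties, uniformly in $s$. By Bochner's formula and Moser iteration, their $L^2$ harmonic forms satisfy $\|\omega\|_{L^\infty}\le C\|\omega\|_{L^2}$. This bounds the pointwise trace above, so $b_q(\Sigma_s)\le C\vol(\Sigma_s)$. Therefore
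$$|\chi_*-\chi(M)|\le\sum_qb_q(W)\le C\vol(\Sigma_s)\to0 .\qedhere$$
\end{proof}

\section{Proof of Corollary \ref{imm} and examples}

\begin{proof}[Proof of Corollary \ref{imm}]
By the Gauss equation $\Ric\in L^{n/2}$. The Michael--Simon inequality \cite{MS} states that
$$\|\phi\|_{L^{n/(n-1)}}\le C\int_M(|\nabla\phi|+|L||\phi|)\,dv_g,\qquad\phi\in C_c^\infty(M).$$
Outside a large compact set, the last term can be absorbed by H\"older's inequality. Hence $\vol B(p,t)\ge ct^n$ for all balls that miss this set. Since $r(p)\le r(o)+d(o,p)$, this applies to $B(p_i,cr(p_i))\subset B_\rho(p_i,1)$ for all but finitely many $i$. So $\mu_i\ge c$ for these $i$, by \eqref{descend}. Thus $m$ is bounded, and $M'$ is compact by Proposition \ref{dich}.

Let $\iota$ be the immersion, pulled back to the domain $\{|z|>1\}$ of an ALE end. The matrix $\Theta=e^{-u}d\iota$ is a linear isometric embedding at each point. It satisfies $|\nabla\Theta|\le C(|\nabla u|+e^u|L|_g)$, so $\nabla\Theta\in L^n(dz)$. By Poincar\'e's inequality, the mean $\Theta_t$ of $\Theta$ over $\{t<|z|<2t\}$ is injective for large $t$. Since $\iota$ is $G$-invariant, $\Theta_t\sigma=\Theta_t$ for all $\sigma\in G$. Hence $G$ is trivial.

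Adding the point $z=\infty$ to each end gives $\overline M$. As $\chi(M)=\chi(\overline M)-k$, the formula follows from Theorem \ref{main}. Suppose $M$ is orientable. Then $\chi(\overline M)$ is even if $n\equiv2\pmod4$, and it has the parity of the signature if $4$ divides $n$. The signature is zero, because the Pontryagin forms of a locally conformally flat metric vanish.
\end{proof}

We finish with the examples announced in Remark \ref{sharp}.

(1) The manifold $\R\times(\Sp^{n-1}/\Z_{2l})$ has a complete metric, conformal to the product, that is flat near both ends. For this metric $c_n^{-1}\int Q\,dv=-1/l$. Connected sums can be formed within the locally conformally flat class without changing the ends. By Theorem \ref{main}, the value of $c_n^{-1}\int Q\,dv$ on a connected sum is the sum of the two values minus $2$. A summand $\mathbb{RP}^n$ therefore lowers it by $1$. A closed summand with $\chi\ge3$ raises it by a positive integer. For the latter we can use a suitable hyperbolic manifold if $4$ divides $n$, and the product of $\Sp^2$ with one otherwise. So every rational value occurs.

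(2) On $\R^n$ let $g=e^{2w}|dz|^2$, with $w$ smooth and $w=-a\log|z|$ for $|z|\ge1$, where $a<1$. This metric is complete and is a cone outside a compact set. Its Ricci curvature lies in weak $L^{n/2}$ and in $L^p$ for all $p>n/2$. By \eqref{law}, $Q_g$ has compact support and $\int Q_g\,dv_g=c_na$.

(3) On $(\R^4\setminus\{0\})\times T^2$, with $T^2$ a flat torus, let
$$g=e^{2w}(|dz|^2+g_{T^2}),\qquad w=-\log|z|+a\,\zeta(z)|z|^2\log|z| .$$
Here $a\in\R$, and $\zeta\in C_c^\infty(\R^4)$ equals $1$ near $0$. For $a=0$ this is the complete scalar flat product $\Sp^3\times(\mathbb H^3/\Z^2)$. The perturbation is bounded, so $g$ is complete for every $a$. We have $R=0$ for large $|z|$. As $z\to0$, we have $R=O(|z|^2|\log|z||)$ and the volume density is comparable to $|z|^{-6}$. So $R\in L^3$. On $\R^4\setminus\{0\}$ we have $\Delta^2\log|z|=0$ and $\Delta^2(|z|^2\log|z|)=16|z|^{-2}$, which is harmonic. By \eqref{law} and the divergence theorem, $Q_g$ has compact support and
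$$\int Q_g\,dv_g=-16\,a\,\vol(\Sp^3)\vol(T^2),$$
which takes every real value.

\end{document}
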